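\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\def\T{\mathbf{T}}

\title{Transition Property For Cube-Free Words: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petrova and Shur proved that, over any finite alphabet with at least two letters, a right-extendable cube-free word $u$ and a left-extendable cube-free word $v$ can always be joined into a cube-free word $uwv$. We give a one-page proof that treats all alphabets at once and assumes only the existence of arbitrarily long overlap-free words. We append an overlap-free word, letter by letter, to a long extension of $u$, and shorten each arising cube to a square. These erasures damage neither $u$ nor the appended word.

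The proof bounds the length of $w$, works for all exponents $\alpha\ge 3$, and gives direct solutions to the related problems of Restivo and Salemi.
\end{abstract}

\section{Introduction}

A word is cube free if no block occurs in it three times in a row. It has been known since Thue \cite{Thue12} that two letters suffice to write an infinite cube-free word. It is much harder to tell how a \emph{given} cube-free word can be continued, because a cube can be arbitrarily long, and so every letter of the word may restrict the continuation.

In 1985, Restivo and Salemi \cite{ReSa85} posed five problems on the continuations of power-free words. Four of them are relevant here; we state them for cubes, with the numbering used in \cite{PeSh19}.\\
\emph{Problem 1} (one-sided version). Decide whether a given cube-free word can be infinitely extended to the right.\\
\emph{Problem 2.} If it can, exhibit an infinite extension.\\
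\emph{Problem 4.} For given cube-free words $u$ and $v$, decide whether $uwv$ is cube free for some \emph{transition word} $w$.\\
\emph{Problem 5.} If it is, exhibit such a word $w$.

Problem~1 was solved by Currie and Shelton \cite{Cur95,CuSh03}. Petrova and Shur \cite{PeSh19} solved the other three by establishing the following \emph{transition property}, which is the subject of this paper.

\begin{theorem}[Petrova, Shur] \label{t:uwv}
Let $\Sigma$ be a finite alphabet with at least two letters, and let $u,v\in\Sigma^*$ be cube-free words. If $u$ is right extendable and $v$ is left extendable, then $uwv$ is cube free for some $w\in\Sigma^*$.
\end{theorem}

The proof in \cite{PeSh19} has two parts. One shows that a right-extendable binary word has an extension ending with a suffix of the Thue--Morse word; the other joins two such extensions by a length argument. Almost all the work goes into the first part. It involves a case analysis of the images of the Thue--Morse morphism, a study of the ``markers'' separating these images, and an estimate on sequences of periods based on the Fine--Wilf theorem. Bigger alphabets need a further reduction. Later Rukavicka \cite{Ruk20} gave another proof for three or more letters, which covers many other exponents as well. It passes to an infinite word in which one letter is not used and, as noted in \cite{Ruk20}, does not apply to the crucial case of two letters.

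We keep the two-part plan of \cite{PeSh19}, and our joining step is a variant of the length argument from \cite[Section~3.1]{PeSh19}. The first part is replaced by a short induction (Theorem~\ref{t:erase}), which needs no markers, morphisms or periodicity lemmas and does not depend on the alphabet. Section~\ref{s:proof} contains the whole proof of Theorem~\ref{t:uwv}. In Section~\ref{s:exp} we extend it to bigger exponents, and in Section~\ref{s:RS} we return to the Restivo--Salemi problems.

One more source should be named. The procedure ``append a letter and, if a repetition appears, erase its last block'' is due to Grytczuk, Kozik, and Micek \cite{GKM13}, who were inspired by Moser and Tardos \cite{MoTa10}. They append random letters and analyze the outcome by counting. We append the letters of a fixed overlap-free word, and the point is that this word survives all erasures.

\section{Preliminaries}

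\subsection{Notation and Definitions}

All words are over a fixed finite alphabet $\Sigma\supseteq\{a,b\}$ and are finite unless stated otherwise. We write $|w|$ for the length of a word $w$, $w[i]$ for its $i$th letter, and $w[i..j]$ for the factor $w[i]\cdots w[j]$, which is empty if $j<i$. An integer $p\ge1$ is a \emph{period} of $w$ if $w[i]=w[i{+}p]$ whenever both letters are defined.

A \emph{cube} is a word $zzz$ with $z$ nonempty. An \emph{overlap} is a word of length $2p+1$ having period $p$, for some $p\ge 1$. A word is \emph{cube free} (\emph{overlap free}) if none of its factors is a cube (an overlap). Both properties are preserved by taking factors and by reversal. A cube-free word is \emph{right extendable} if it is a prefix of arbitrarily long cube-free words, and \emph{left extendable} if it is a suffix of such words. By K\"onig's lemma, this is the same as having an infinite cube-free extension on the corresponding side.

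\subsection{Overlap-free words}

The only outside result we use is the theorem of Thue \cite{Thue12}: there is an infinite overlap-free word over $\{a,b\}$, namely the Thue--Morse word $\T=abbabaab\cdots$. The next observation merely restates the definition of an overlap.

\begin{observation} \label{o:2p}
An overlap-free word having period $p$ is of length at most $2p$.
\end{observation}

Let $N(n)=\lceil n\,(3/2)^n\rceil$; this function is increasing and $N(n)\ge n$. Our tool is the following theorem, which we prove in Section~\ref{ss:erase}.

\begin{theorem} \label{t:erase}
Let $u$ be a prefix of a cube-free word $s$ with $|s|\ge N(|u|)$, and let $t$ be any overlap-free word. Then there is a word $x$ with $|x|\le|s|$ such that $xt$ is cube free and begins with $u$.
\end{theorem}

\section{Proof of the Transition Property} \label{s:proof}

We first deduce Theorem~\ref{t:uwv} from Theorem~\ref{t:erase} and then prove the latter.

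\subsection{Reduction to Theorem~\ref{t:erase}} \label{ss:red}

\begin{proof}[Proof of Theorem~\ref{t:uwv}]
Let $L=N(\max\{|u|,|v|\})$ and take an overlap-free word $t$ of length $4L+1$. Since $u$ is a prefix of a cube-free word of length $L$, Theorem~\ref{t:erase} gives a cube-free word $xt$ beginning with $u$, where $|x|\le L$. Applied to the reversals of $v$ and $t$, it gives a cube-free word $tx'$ ending with $v$, where $|x'|\le L$.

Suppose that $xtx'$ contains a cube of length $3p$. This cube lies neither in $xt$ nor in $tx'$, so it covers $t$. Then $t$ has period $p$, and $|t|\le 2p$ by Observation~\ref{o:2p}. Hence
\[
\tfrac32|t|\le 3p\le|xtx'|\le|t|+2L,
\]
which gives $|t|\le 4L$, a contradiction. Thus $xtx'$ is cube free. It begins with $u$, ends with $v$, and is longer than $|u|+|v|$, so it has the form $uwv$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:erase}} \label{ss:erase}

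\begin{proof}
We construct cube-free words $y_0=s,\ y_1,\ldots,y_{|t|}$. To obtain $y_m$, append the letter $t[m]$ to $y_{m-1}$.
\begin{itemize}
\item If $y_{m-1}t[m]$ is cube free, put $y_m=y_{m-1}t[m]$.
\item Otherwise this word ends with a cube, because $y_{m-1}$ is cube free. Write $y_{m-1}t[m]=rzzz$ with $z$ nonempty and \emph{erase} the last $z$, putting $y_m=rzz$. This word is a prefix of $y_{m-1}$ and hence is cube free.
\end{itemize}

\noindent\textit{Claim 1.} Each word $y_m$ ends with $t[1..m]$.\\
We use induction on $m$; the case $m=0$ is trivial. By the inductive hypothesis, $y_{m-1}t[m]$ ends with $t[1..m]$, so only a step with an erasure needs an argument. At such a step, both $t[1..m]$ and $zzz$ are suffixes of $y_{m-1}t[m]$. If $m>2|z|$, their common suffix of length $2|z|+1$ is an overlap in $t$, which is impossible. So $m\le 2|z|$. Then $t[1..m]$ is a suffix of $zz$, and therefore of $y_m=rzz$.

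\smallskip\noindent\textit{Claim 2.} Each word $y_m$ begins with $u$.\\
Let $n=|u|$. Of any two consecutive words $y_{m-1},y_m$, one is a prefix of the other, and $y_0$ begins with $u$. So it suffices to show that $|y_m|\ge n$ for all $m$. For $m\ge n$ this follows from Claim~1. Further, $|rzz|\ge\frac23|rzzz|$, so $|y_m|\ge\frac23|y_{m-1}|$ at every step. Hence for $m<n$ we have $|y_m|\ge(2/3)^n|s|\ge n$.

\smallskip
By the two claims, the cube-free word $y_{|t|}$ has the form $xt$ and begins with $u$. Each step increases the length by at most one, so $|x|\le|s|$.
\end{proof}

For example, let $s=abbabb$ and $t=abbabaab$. The third letter of $t$ completes the cube $(abb)^3$, and the erasure leaves $y_3=abbabb$, which still ends with $t[1..3]=abb$. No other cube appears, and $y_8=abb\cdot t$.

\section{Transition Property for Big Exponents} \label{s:exp}

The proof does not require that \emph{all} cubes are forbidden. Call a word \emph{$F$-free} if it has no factor in the set $F$, and define extendability of $F$-free words in the same way as above.

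\begin{theorem} \label{t:F}
Suppose that each word $f\in F$ has a period $p$ with $|f|\ge 3p$. If $u$ is a right-extendable $F$-free word and $v$ is a left-extendable $F$-free word, then $uwv$ is $F$-free for some word $w$.
\end{theorem}

\begin{proof}
Replace ``cube free'' by ``$F$-free'' in Section~\ref{s:proof}. If the word $y_{m-1}t[m]$ in Section~\ref{ss:erase} is not $F$-free, then it ends with a word from $F$ and hence with a cube. So the erasure is defined, and the rest of that proof is unchanged. The reversals of the words from $F$ satisfy the same hypothesis, so both $x$ and $x'$ in Section~\ref{ss:red} exist. Finally, a factor $f\in F$ of $xtx'$ would cover $t$. For its period $p$ with $|f|\ge 3p$, we would get $|t|\le 2p$ and $3p\le|xtx'|$, which is the same contradiction.
\end{proof}

In particular, the transition property holds for $\alpha$-power-free words for every real $\alpha\ge3$: take for $F$ the set of all words having some period $p$ and length at least $\alpha p$. For three or more letters, this consequence is known \cite{Ruk20}.

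\section{The Restivo--Salemi Problems and Further Questions} \label{s:RS}

The solutions to Problems~1 and~2 can be read off from Section~\ref{ss:erase}.

\begin{corollary} \label{c:ext}
A cube-free word $u$ is right extendable iff it is a prefix of a cube-free word $s$ of length $N(|u|)$. Given such a word $s$, one can compute a word $x$ such that $x\T$ is cube free and begins with $u$.
\end{corollary}

\begin{proof}
Necessity is clear. Given $s$, run the construction of Section~\ref{ss:erase} with the infinite word $\T$ in place of $t$. An erasure at step $m$ requires $m\le2|z|$ and $3|z|\le|s|+m$, and hence $m\le 2|s|$. So after step $2|s|$ letters are only appended, and we take the word $x$ such that $y_{2|s|}=x\,\T[1..2|s|]$.
\end{proof}

For Problems~4 and~5 we proceed as in \cite{PeSh19}, testing extendability by Corollary~\ref{c:ext} and its mirror image. If $u$ is not right extendable or $v$ is not left extendable, then this word has finitely many cube-free extensions on the relevant side, and we inspect all of them. Otherwise, Section~\ref{s:proof} constructs a transition word $w$ with $|uwv|\le 6N(\max\{|u|,|v|\})+1$.

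These bounds are exponential, and for Problem~1 the bound of Currie and Shelton is much better. We chose $N$ to keep Claim~2 short; it would be interesting to know how much of $s$ the erasures can really consume.

Another question concerns exponents below~3. The transition property was conjectured by Shur \cite{Sh09}, in a slightly weaker form, for all infinite power-free languages. Our argument stops at Claim~1. Erasing one period $p$ from a repetition of exponent $\alpha<3$ leaves fewer than $2p$ of its letters, and they need not contain $t[1..m]$. Thus the binary exponents between $7/3$ and $3$, as well as ternary square-free words, need an additional idea.

\begin{thebibliography}{9}

\bibitem{Cur95}
J.~D. Currie.
On the structure and extendibility of $k$-power free words.
\emph{European J. Combin.}, 16:111--124, 1995.

\bibitem{CuSh03}
J.~D. Currie and R.~O. Shelton.
The set of $k$-power free words over $\Sigma$ is empty or perfect.
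\emph{European J. Combin.}, 24:573--580, 2003.

\bibitem{GKM13}
J.~Grytczuk, J.~Kozik, and P.~Micek.
New approach to nonrepetitive sequences.
\emph{Random Structures Algorithms}, 42:214--225, 2013. arXiv:1103.3809.

\bibitem{MoTa10}
R.~A. Moser and G.~Tardos.
A constructive proof of the general Lov\'asz local lemma.
\emph{J. ACM}, 57(2), Article 11, 2010.

\bibitem{PeSh19}
E.~A. Petrova and A.~M. Shur.
Transition property for cube-free words.
In \emph{Computer Science -- Theory and Applications (CSR 2019)}. Springer, 2019. arXiv:1812.11119.

\bibitem{ReSa85}
A.~Restivo and S.~Salemi.
Some decision results on nonrepetitive words.
In \emph{Combinatorial Algorithms on Words}, pages 289--295. Springer, 1985.

\bibitem{Ruk20}
J.~Rukavicka.
Transition property for $\alpha$-power free languages with $\alpha\ge2$ and $k\ge3$ letters.
In \emph{Developments in Language Theory (DLT 2020)}. Springer, 2020. arXiv:2001.02184.

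\bibitem{Sh09}
A.~M. Shur.
Two-sided bounds for the growth rates of power-free languages.
In \emph{Developments in Language Theory (DLT 2009)}, pages 466--477. Springer, 2009.

\bibitem{Thue12}
A.~Thue.
\"Uber die gegenseitige Lage gleicher Teile gewisser Zeichenreihen.
\emph{Norske Vid. Selsk. Skr. I Mat.-Nat. Kl.}, 1:1--67, 1912.

\end{thebibliography}

\end{document}
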